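\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\begin{document}

\title{The unstable manifold of the critical line of Dirac fermions
in a random gauge potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical line of two-dimensional Dirac fermions in a random gauge
potential of variance $g$ has infinitely many operators of negative
dimension, which couple to the cumulants of a random mass or scalar
potential. We study which relevant directions exist in the quenched
problem. For $g<\pi/2$ we classify all scaling limits of the dressed
potential of bounded, independent point impurities with arbitrary
distribution, and we solve their flow exactly. For $g\le\pi/4$ the
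limits form a four-dimensional family. For $g>\pi/4$ there is a
continuum of relevant directions, described by stable L\'evy noises.
Their dimensions are all positive for $g<\pi/2$, while negative
dimensions occur for $g>\pi/2$. For every $g>\pi/4$ we sum the multiple
scattering series and obtain an infinite-dimensional family of distinct
continuum Green functions. The derivations are rigorous.
\end{abstract}
\maketitle

Dirac fermions in a random gauge potential provide one of the few
solvable examples of disordered criticality. Ludwig et al.~\cite{LFSG}
showed that the variance $g$ of the gauge potential labels a line of
critical points. Chamon, Mudry and Wen~\cite{CMW} computed the
dimensions of the local operators on this line. In particular, the
$q$th cumulant of a random mass $M$ or scalar potential $V$ couples to
an operator of dimension $q-q^2g/\pi$, whose renormalization group
eigenvalue is
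\begin{equation}
y(q)=2-q+q^2g/\pi .
\end{equation}
For any $g>0$ infinitely many of these dimensions are negative. They
concluded that every such critical point has infinitely many relevant
directions.

Cumulants cannot be tuned independently, however, and they may be
dominated by samples that almost never occur. Mudry and Wen~\cite{MW}
pointed out that the effect of summing all these operators is unclear.
Later work summed them for particular initial conditions, by variational
methods or by an approximate reduction to the
Kolmogorov--Petrovsky--Piskunov (KPP) equation \cite{CLD,HLD,MRF}. This
gave the freezing of the dynamical exponent at $g=2\pi$
\cite{HLD,MDH,MRF}, and that of the crossover exponent of a Gaussian
scalar potential at $g=\pi/2$ \cite{HLD}. These results concern
individual trajectories. They do not say how many trajectories leave the
critical point.

Here we address that question by letting the impurity distribution
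depend on the cutoff in an arbitrary way and determining the scaling
limits of the dressed impurity potential. We call the set of these
limits the unstable manifold. We find that {\it it is infinite
dimensional if and only if $g>\pi/4$}. The additional directions belong
to a continuum of {\it fractional} orders $\alpha<2$, with eigenvalues
$y(\alpha)$. Moreover, {\it no direction of negative dimension exists for
$g<\pi/2$, and a continuum of them exists for $g>\pi/2$}.

We first fix the regularization. The impurities occupy the unit square
$\Omega$, the short distance cutoff is $a$, and
\[
n=\ln(1/a),\qquad \gamma=\sqrt{2g/\pi}.
\]
Let $h=(h_t(x))$ be the centered Gaussian field with
\[
\E\,h_t(x)h_{t'}(x')=\int_0^{\min(t,t')}\kappa\big(e^r(x-x')\big)\,dr ,
\]
where $\kappa$ is smooth, radial, positive definite, supported in the
unit disc, and $\kappa(0)=1$. Then
$A_\mu=\epsilon_{\mu\nu}\partial_\nu h_n/\sqrt{2\pi}$ is transverse white
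noise between the scales $a$ and $1$. A longitudinal part can be gauged
away. The potentials $V\pm M$ act on the two spinor components. We take
\[
V\pm M=\sum_{x\in X_\pm}a\,v_x\,\delta(\,\cdot-x),
\]
with $X_+=\Omega\cap a\mathbb{Z}^2$ and
$X_-=\Omega\cap a(\mathbb{Z}+\frac12)^2$. The dimensionless amplitudes
$v_x$ are independent of each other and of $h$. On $X_\pm$ they have a
law $P_a^\pm$ supported in $[-1,1]$, so no heavy tails are put in by
hand.

With $H_0=-i\sigma_\mu\partial_\mu$ and $U=e^{\gamma\sigma_3h_n/2}$, the
usual decoupling \cite{LFSG,CMW} reads
\[
H_0-\sqrt g\,A_\mu\sigma_\mu+V+M\sigma_3
=U^{-1}\big[H_0+{\rm diag}(w^+,w^-)\big]U^{-1}.
\]
The dressed potentials $w^\pm$ act on test functions by
\begin{equation}
w^\pm(f)=\sum_{x\in X_\pm}s_xf(x),\qquad s_x=a\,v_x\,e^{\pm\gamma h_n(x)} .
\end{equation}
The zero-energy Green function is $U\widetilde GU$, where
\begin{equation}
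\widetilde G=G_0-G_0TG_0,\qquad T=s(1+\Gamma s)^{-1}.
\label{T}
\end{equation}
Here $G_0=H_0^{-1}$, $s={\rm diag}(s_x)$, and $\Gamma$ is the Hermitian
matrix of $G_0$ between impurities. In complex coordinates
$\Gamma_{xz}=i/[2\pi(x-z)]$ for $x\in X_+$, $z\in X_-$, and $\Gamma$
vanishes between sites of the same type. Equation (\ref{T}) is the
standard definition of point scatterers \cite{Titov}. The same $T$ results
if each delta function in $w^\pm$ is replaced by
$|\chi\rangle\langle\chi|$, with $\chi$ a radial bump of unit mass and
radius $a/4$. We put $T=0$ if the inverse does not exist.

We now define the couplings that replace the cumulants. Let
$\theta(s)=\min(s^2,1)$. To an amplitude $v\neq0$ we assign
\begin{equation}
\hat\alpha(v)=\frac1{\gamma^2}\Big(1+\frac{\ln|v|}{\ln a}\Big),\quad
\alpha(v)=\min(\hat\alpha(v),2),\quad
R_a(v)=a^{-2}\,\E\,\theta\big(ave^{\gamma h_n(0)}\big).
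\end{equation}
Because $|v|\le1$, the index $\alpha(v)$ lies in $[\alpha_0,2]$, where
\[
\alpha_0=\min\big(\pi/(2g),\,2\big).
\]
Let $\mathcal A$ be the compact set of pairs $(\varepsilon,\alpha)$ with
$\varepsilon=\pm1$ and $\alpha_0\le\alpha\le2$, the two points with
$\alpha=2$ being identified. For each impurity type, the couplings are a
number $m_a$ and a positive measure $\nu_a$ on $\mathcal A$:
\begin{equation}
m_a=a^{-y(1)}\!\int v\,P_a(dv),\qquad
\nu_a=\int_{v\ne0}R_a(v)\,\delta_{({\rm sgn}\,v,\ \alpha(v))}\,P_a(dv).
\end{equation}

To describe the limits, let
$M_\beta=\lim_{t\to\infty}e^{\beta h_t(x)-\beta^2t/2}d^2x$, $|\beta|<2$,
be Kahane's multiplicative chaos on $\Omega$ \cite{Kahane}. Define
probability measures on $[0,\infty)$, weakly continuous in $\alpha$, by
\[
\Pi_\alpha(ds)=\tfrac12\alpha(2-\alpha)\,\theta(s)\,s^{-1-\alpha}ds
\quad(\alpha<2),\qquad \Pi_2=\delta_0 .
\]
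For finite measures $\nu^\pm$ and functions $u(x,s)$ put
\begin{equation}
\cK^\pm(u)=\int\nu^\pm(d\varepsilon,d\alpha)\int M_{\pm\alpha\gamma}(dx)
\int\Pi_\alpha(ds)\,u(x,\varepsilon s).
\end{equation}
We treat two cases:

(I) $g<\pi/2$, and the laws $P_a^\pm$ are arbitrary.

(II) $g\ge\pi/2$, the laws are symmetric, and all their nonzero
amplitudes have $\alpha(v)\le\bar\alpha$ for some fixed
$\bar\alpha<\sqrt{2\pi/g}$.

\noindent In both cases $\gamma\alpha(v)\le\bar\beta$ for some
$\bar\beta<2$. Limits are taken along any sequence $a\to0$. Convergence
in law always holds jointly with $h$, on finitely many test functions.
These are continuous for $w^\pm$, and smooth with compact support for
$\widetilde G$. Our results are the following.

(A) {\it Suppose that $m_a^\pm\to m^\pm$ and $\nu_a^\pm\to\nu^\pm$ weakly.
Then $(w^+,w^-)$ converges in law. Given $h$, the two limits are
independent, and}
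\begin{equation}
\E\big[e^{iw^\pm(f)}\big|h\big]=\exp\Big\{im^\pm M_{\pm\gamma}(f)
+\cK^\pm\Big(\frac{e^{isf(x)}-1-isf(x)}{\theta(s)}\Big)\Big\}.
\label{LK}
\end{equation}
{\it In case {\rm(II)} the first term is absent and the numerator is
replaced by $\cos(sf(x))-1$. Different parameters give different laws.
In case {\rm(I)} all real $m^\pm$ and all finite $\nu^\pm$ occur, and there
are no other limits: $(w^+,w^-)$ converges only if the couplings do. In
case {\rm(II)} all finite symmetric $\nu^\pm$ supported in
$\alpha\le\bar\alpha$ occur.}

(B) {\it If the same impurity laws are used with the cutoff $a/b$, that
is, in a sample $b$ times larger, the limiting couplings become}
\begin{equation}
m\to b^{y(1)}m,\qquad
\nu(d\varepsilon,d\alpha)\to b^{y(\alpha)}\,\nu(d\varepsilon,d\alpha).
\label{flow}
\end{equation}

(C) {\it Suppose that $g>\pi/4$, that the laws are symmetric, and that
$\nu_a^\pm\to\nu^\pm$. Then the inverse in Eq.~{\rm(\ref{T})} exists with
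probability tending to one, and $\widetilde G$ converges in law. The
limiting law of $(h,\widetilde G)$ depends only on $(\nu^+,\nu^-)$, and it
determines them. The couplings need not be small.}

All exponents in Eq.~(\ref{flow}) are positive, so every trajectory
emerges from the unperturbed critical point as $b\to0$. For $g\le\pi/4$
the set $\mathcal A$ is a single point. There are then exactly two
directions for each of $V\pm M$, with eigenvalues $y(1)$ and $y(2)$. For
$g>\pi/4$ the whole interval
\[
\frac{\pi}{2g}\le\alpha<\min\Big(2,\sqrt{2\pi/g}\Big)
\]
appears. The dimension $2-y(\alpha)$ is negative precisely when
$\alpha>\pi/g$. This never happens for $g<\pi/2$, and it happens on part
of the interval for every $g>\pi/2$.

Several ingredients have precedents. Stable noises of a single index
directed by multiplicative chaos are known from the smoothing transform
and from glassy phases \cite{atomic}. Hamel and Nadirashvili \cite{HN}
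built an infinite-dimensional family of entire solutions of the KPP
equation by mixing fronts, which is the analog of our measures $\nu$.
Equation (\ref{level}) below is a variant of the level set theorem of
Biskup and Louidor \cite{BL}. Our treatment of Eq.~(\ref{T}) follows the
polynomial chaos approach to relevant disorder \cite{CSZ}, recently
developed for noise of one stable index \cite{Gomez}. To our knowledge
the classification, the threshold $\pi/4$ and the Green functions in (C)
are new.

We begin the derivation with a standard estimate for the chaos.
Constants $C,c>0$ do not depend on $a$ or $v$. Until we come to (C) we
consider the type $+$, since the other type follows from $h\to-h$. Let
$\cF_t$ be generated by the fields $h_{t'}$ with $t'\le t$, and let $Q$ run
over a grid of squares of side $e^{-t}$. The field $h_n-h_t$ is
independent of $\cF_t$ and has range $e^{-t}$. Suppose that $Y_Q$ depends
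only on $\cF_t$ and on the field in $Q$. The squares fall into four
classes, within each of which the $Y_Q$ are conditionally independent.
For independent centered variables and $1\le p\le2$ one has
$\E|\sum\xi_j|^p\le2\sum\E|\xi_j|^p$ \cite{vBE}. Hence
\begin{equation}
\E\Big|\sum_Q\big(Y_Q-\E[Y_Q|\cF_t]\big)\Big|^p\le C\sum_Q\E|Y_Q|^p .
\label{vbe}
\end{equation}

Put $M^a_{\beta,t}=a^2\sum_xe^{\beta h_t(x)-\beta^2t/2}\delta_x$ for
$|\beta|\le\bar\beta$, and fix $p\in(1,2]$ with $p\bar\beta^2<4$. For
$t\le t'\le\min(t+1,n)$, Jensen's inequality gives
$\E M^a_{\beta,t'}(Q)^p\le Ce^{-2pt+p(p-1)\bar\beta^2t/2}$. We insert this
in Eq.~(\ref{vbe}) and add up unit steps in $t$, either in all of $\Omega$
or inside one square. With $pc=(p-1)(2-p\bar\beta^2/2)$ we obtain, for
$t\le t'\le n$ and $|f|\le1$,
\begin{equation}
\big\|M^a_{\beta,t'}(f)-M^a_{\beta,t}(f)\big\|_p\le Ce^{-ct},\qquad
\sum_Q\E M^a_{\beta,t'}(Q)^p\le Ce^{-pct}.
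\label{chaos}
\end{equation}
The same bounds hold with integrals in place of lattice sums. At fixed
$t$ the lattice sums are Riemann sums. It follows that $M_\beta(f)$ is
continuous in $\beta$ in $L^1$, and that
$M^a_{\beta',t}(f)\to M_\beta(f)$ in $L^1$ for continuous $f$ when
$\beta'\to\beta$ and $n\ge t\to\infty$. By the second bound, mixtures of
the $M_\beta$ have no atoms.

Next we examine a single amplitude $v$. Write
$s=ave^{\gamma h_n(0)}$, $\alpha=\alpha(v)$ and $\beta=\alpha\gamma$. Then
$\ln|s|=\gamma h_n(0)-\gamma^2\hat\alpha n$. With
$\omega(Y)=\theta(e^Y)e^{-\alpha Y}\le1$ we have
\begin{equation}
\E\,\theta(s)=\E|s|^\alpha\;\E\,\omega(Y),
\label{tilt}
\end{equation}
where $Y$ has the law of $\ln|s|$ reweighted by $|s|^\alpha$. It is
Gaussian with variance $\gamma^2n$ and mean
$\gamma^2n(\alpha-\hat\alpha)$. The mean vanishes if $\alpha<2$ and is
nonpositive if $\alpha=2$. Let $\eta=1/(2-\alpha)\in[\frac12,\infty]$.
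Since $\omega\ge1/e$ on $[-\eta,0]$,
\[
\E\,\omega(Y)\ge c\min(1,\eta/\sqrt n).
\]
Since $\int\omega\le C\eta$, any Gaussian of variance $\gamma^2(n-t)$ gives
$\omega$ an average of at most $C\min(1,\eta/\sqrt{n-t+1})$, whatever its
mean. Using $n\le(1+t)(n-t+1)$, we find for all $\lambda>0$ and
$0\le t\le n$
\begin{gather}
\theta(s)/\E\,\theta(s)\le C\sqrt n\;e^{\beta h_n(0)-\beta^2n/2},
\label{dom}\\
\E\,\theta\big(\lambda se^{-\gamma h_t(0)}\big)
\le C\sqrt{1+t}\;a^2R_a(v)\,\lambda^\alpha e^{-\alpha^2\gamma^2t/2}.
\label{fine}
\end{gather}

Let $\Pi_{a,v}$ be the law of $|s|$ reweighted by $\theta(s)$. In the
variable $Y=\ln|s|$ its density is proportional to
$\theta(e^Y)\exp[-\hat\alpha Y-Y^2/(2\gamma^2n)]$. This implies
\begin{equation}
\Pi_{a,v}\to\Pi_\alpha\ \text{ if } a\to0,\ \alpha(v)\to\alpha;\qquad
\Pi_{a,v}(s>\lambda)\le C\lambda^{-\alpha_0}.
\label{Pi}
\end{equation}
For $\alpha<2$ the limit follows from dominated convergence. For
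$\alpha=2$ we may assume $\hat\alpha\le2$, because increasing
$\hat\alpha$ moves the law to the left. The unnormalized mass then
diverges, while it stays bounded on each half line $Y>Y_0$. For the tail
bound, note that the unnormalized mass of $[-1,0]$ is bounded below, and
that the unnormalized density is at most $e^{-\alpha_0Y}$ for $Y>0$.

We can now prove the law of large numbers on which (A) rests. Give all
sites the same amplitude $v$, which may depend on $a$, with
$\alpha(v)\to\alpha$. For bounded continuous $u$ we claim that, in $L^1$,
\begin{equation}
\frac1{R_a(v)}\sum_x\theta(s_x)\,u(x,|s_x|)\longrightarrow
\int M_{\alpha\gamma}(dx)\int\Pi_\alpha(ds)\,u(x,s).
\label{level}
\end{equation}
Take $t=\sqrt n$ and $\beta=\gamma\alpha(v)$. By Eq.~(\ref{dom}), a square
$Q$ contributes at most $C\sqrt n\,M^a_{\beta,n}(Q)$ in modulus. By
Eqs.~(\ref{vbe}) and (\ref{chaos}), the left side therefore differs from
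its conditional expectation given $\cF_t$ by $O(\sqrt ne^{-ct})$ in $L^p$.
That expectation equals
\[
a^2\sum_x\int W(d\xi)\,u\big(x,a|v|e^{\gamma\xi}\big)\,
\frac{p_{n-t}(\xi-h_t(x))}{p_n(\xi)} .
\]
Here $p_t$ is the centered Gaussian density of variance $t$, and $W$ is
the law of $h_n(0)$ reweighted by $\theta(s)$.

As a function of $h_t(x)$, the last fraction is the density of the normal
law ${\cal N}(t\xi/n,\,t-t^2/n)$ relative to ${\cal N}(0,t)$. Likewise
$e^{\beta h_t(x)-\beta^2t/2}$ is the relative density of
${\cal N}(\beta t,t)$. Their $L^1$ distance is twice the total variation
distance of these two laws, and so is at most
$C\min(1,\sqrt t\,|\xi/n-\beta|+t/n)$. By Eq.~(\ref{dom}),
$|\xi/n-\beta|\le n^{-1/3}$ with $W$-probability tending to one. Up to
$o(1)$ in $L^1$, the conditional expectation is thus
$\int M^a_{\beta,t}(dx)\int\Pi_{a,v}(ds)\,u(x,s)$. Equations (\ref{chaos})
and (\ref{Pi}) now give Eq.~(\ref{level}).

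The sequence of amplitudes was arbitrary and the limit is continuous in
$\alpha$, so the convergence is uniform in $v$. We may therefore
integrate against $R_a(v)P_a(dv)$. If $\nu_a\to\nu$, this yields
\begin{equation}
\cK_a(u)\equiv\sum_x\E\big[\theta(s_x)u(x,s_x)\big|h\big]
\longrightarrow\cK(u)\quad\text{in }L^1
\label{LLN}
\end{equation}
for bounded continuous $u$. In case (I) we have $\alpha_0>1$, and the tail
bound in Eq.~(\ref{Pi}) extends this to $|u|\le C(1+|s|)$.

To obtain Eq.~(\ref{LK}), write
$\E[e^{iw(f)}|h]=\prod_x(1+d_x)$ with $d_x=\E[e^{is_xf(x)}-1|h]$. In case
(I),
\[
\sum_xd_x=im_aM^a_{\gamma,n}(f)
+\cK_a\big((e^{isf}-1-isf)/\theta\big),
\]
which converges to the exponent in Eq.~(\ref{LK}). Up to a constant,
$|d_x|$ is bounded by the mass at $x$ of the measure
$|m_a|M^a_{\gamma,n}+\int(1+|s|)\cK_a(\cdot,ds)$. This measure converges
in probability to a finite measure without atoms. Hence
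$\max|d_x|\to0$ and $\sum|d_x|^2\to0$, and the product may be replaced by
$\exp\sum d_x$. The two types are independent given $h$ for every $a$.

For symmetric laws, in either case, the same argument applies to
$\sum_xF(x,s_x)$, where $F=\sum_{j=1}^df_j(x)s^j$ with real continuous
$f_j$. One uses the bounded continuous function
$u=(e^{iF(x,s)}+e^{iF(x,-s)}-2)/[2\theta(s)]$ in Eq.~(\ref{LLN}). The limit
$\exp\cK(u)$ tends to one with the size of the $f_j$, by dominated
convergence. This proves Eq.~(\ref{LK}) in case (II). It also shows that
all the power sums
\begin{equation}
\sum_{x\in X_\pm}f(x)s_x^j,\qquad j\ge1,
\label{power}
\end{equation}
converge jointly in law, to limits that depend only on $\nu^\pm$.

The limiting law determines the parameters. Indeed, it determines the
exponent in Eq.~(\ref{LK}) for constant $f$, and hence the average of this
exponent over $h$. Since $\E M_\beta(\Omega)=1$, that average is a
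L\'evy--Khintchine exponent with drift $m$ and Gaussian coefficient
$\nu(\alpha=2)$. Its jumps of sign $\varepsilon$ have the density
$\int\nu(\varepsilon,d\alpha)\frac12\alpha(2-\alpha)|s|^{-1-\alpha}$.
Uniqueness of the L\'evy--Khintchine representation and of the Laplace
transform gives $m$ and $\nu$.

We next show that there are no other limits in case (I). Suppose that
$|m_a|+\nu_a(\mathcal A)\to\infty$ along a subsequence. Multiply all
amplitudes by a factor $\delta_a<1$, chosen by continuity so that this
quantity becomes one. Since $\theta(\delta s)\ge\delta^2\theta(s)$, we have
$\delta_a\to0$. By compactness and what we have just proved,
$\delta_aw(1)$ converges along a further subsequence to a variable that
is not identically zero. So $w(1)$ is not tight. If $w$ converges, the
couplings are therefore bounded. All their limit points give the same
law, and so they coincide.

To realize a given $(m,\nu)$ when $g>\pi/4$, give the amplitude
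$v=\varepsilon a^{\alpha\gamma^2-1}$ the probability
$\nu(d\varepsilon,d\alpha)/R_a(v)$. At $\alpha=2$ split this equally
between the two signs. By Eq.~(\ref{tilt}),
$R_a(v)\ge cn^{-1/2}a^{-2+\alpha^2\gamma^2/2}$. The total probability used
thus tends to zero, and it contributes $O(a\sqrt n)$ to the mean. When
$g\le\pi/4$ use $v=\pm1$ instead, for which
$R_a\ge\frac12a^{-2\gamma^2}$. Put the remaining probability at one point
$v_0$. In case (II) take $v_0=0$. In case (I) choose $v_0=O(a\sqrt n)$ so
that $m_a=m$. This does not affect the limit of $\nu_a$, because
$R_a(v_0)\le v_0^2a^{-2\gamma^2}\to0$. The proof of (A) is complete.

Statement (B) is immediate for $m$. For $b>1$, passing from $a$ to $a/b$
multiplies $s$ by an independent factor
$\lambda=b^{-1}e^{\gamma\xi}$, where $\xi$ has the law ${\cal N}(0,\ln b)$.
If $\alpha(v)\to\alpha$, Eq.~(\ref{Pi}) gives
\[
\frac{R_{a/b}(v)}{R_a(v)}
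=b^2\,\E\!\int\Pi_{a,v}(ds)\frac{\theta(\lambda s)}{\theta(s)}
\longrightarrow b^2\,\E\lambda^\alpha=b^{y(\alpha)} .
\]
The convergence is again uniform in $v$, and $\alpha(v)$ changes by
$O(1/n)$. This proves Eq.~(\ref{flow}). The case $b<1$ follows by
exchanging the two cutoffs.

We now turn to the Green function and assume the hypotheses of (C).
Convergence of $w^\pm$ is not enough here. The kernel $\Gamma$ is
singular, and for $\alpha\ge1$ the limiting noise has infinite total
variation. We shall control the whole scattering series by two random
variables,
\[
\mu=\sum_{x\in X_+\cup X_-}s_x^2,\qquad
\cE=\sum_{x\in X_+,\,z\in X_-}\frac{s_x^2s_z^2}{|x-z|^4}.
\]
Let $\cE(\rho)$ be the part of $\cE$ with $|x-z|<\rho$. The first step is
to show that
\begin{equation}
\mu\text{ and }\cE\text{ are tight},\qquad
\cE(\rho)\to0\text{ in probability as }\rho\to0,
\text{ uniformly in }a.
\label{tight}
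\end{equation}
The sum $\sum\theta(s_x)$ has bounded mean, and $\max|s_x|$ is tight by
Eq.~(\ref{Pi}). This settles $\mu$.

For $\cE$, assign each pair $(x,z)$ to the largest dyadic squares
$Q\ni x$ and $Q'\ni z$ of equal side $r$ whose closures are disjoint. Then
$r\le{\rm dist}(Q,Q')\le Cr$ and $a/8\le r\le1$, and there are
$O(r^{-2})$ such pairs of squares for each $r$. Put
$t=\min(n,\ln(1/r))$. Divide the range of $\alpha$ into finitely many short
intervals. For one interval $I$ let
\[
B_{Q,I}^2=\sum_{x\in Q\cap X_+,\ \alpha(v_x)\in I}s_x^2\,e^{-2\gamma h_t(x)},
\]
and define $B_{Q',J}$ in the same way for the type $-$, with
$e^{+2\gamma h_t}$. Subadditivity of $\min(\cdot,1)$ and Eq.~(\ref{fine})
give
\[
\Prob(B_{Q,I}>\lambda)\le\E\,\theta(B_{Q,I}/\lambda)
\le C\sqrt{1+t}\int_{\alpha\in I}
\big(r^{\zeta(\alpha)}/\lambda\big)^\alpha\,d\nu_a^+,
\qquad \zeta(\alpha)=\frac2\alpha+\frac{\alpha\gamma^2}2 .
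\]
Thus $\E B_{Q,I}^p\le C\sqrt{1+t}\,r^{p\zeta_I}$ for $0<p<\inf I$, where
$\zeta_I=\inf_I\zeta$.

The variables $B_{Q,I}$, $B_{Q',J}$ and $h_t$ are independent. The field
$h_t$ enters $s_xs_z$ only through the difference $h_t(x)-h_t(z)$. After
lengths are rescaled by $r$, all derivatives of $h_t$ have variances
bounded uniformly in $t$. Its oscillation on $Q\cup Q'$ therefore has
uniformly bounded exponential moments. Let $\cE_{r,I,J}$ be the part of
$\cE$ with given $r$, $I$ and $J$. For $p<\inf(I\cup J)$, subadditivity of
the power $p/2$ yields
\begin{equation}
\E\,\cE_{r,I,J}^{\,p/2}\le C(1+t)\,r^{p(\zeta_I+\zeta_J-2)-2}.
\label{dipole}
\end{equation}
Let the two intervals shrink to points $\alpha\le\alpha'$, and let
$p\uparrow\alpha$. Since $\alpha\gamma^2\ge1$, the exponent tends to
\[
\alpha\big[\tfrac12\alpha\gamma^2+\zeta(\alpha')-2\big]
\ge\alpha\big[\zeta(\alpha')-\tfrac32\big].
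\]
We have $\zeta(\alpha')\ge1+\gamma^2$ if $\gamma\le1$, and
$\zeta(\alpha')\ge2\gamma$ always. As $\gamma^2>\frac12$, the limit is
uniformly positive. We can thus fix the intervals, and a value of $p$ for
each pair of them, so that all exponents in Eq.~(\ref{dipole}) are
positive. Summing over $r$ proves Eq.~(\ref{tight}).

The second step is a bound on the Cauchy determinant
\[
D=\Big|\det\frac1{x_i-z_j}\Big|
=\frac{\prod_{i<j}|x_i-x_j|\,|z_i-z_j|}{\prod_{i,j}|x_i-z_j|},
\qquad 1\le i,j\le k .
\]
We claim that there is an absolute constant $C$ such that
\begin{equation}
D\le C^k\max_{\cP}\prod_{(x,z)\in\cP}|x-z|^{-1},
\label{match}
\end{equation}
where $\cP$ runs over the pairings of the $x_i$ with the $z_j$. Pairing
opposite charges is a familiar device for the Coulomb gas \cite{pairing}.
What we need is the exponential dependence on $k$.

First replace all distances in $D$ by those of an ultrametric $d$, and
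call the result $D_d$. Let $(x,z)$ be a closest pair of opposite type. For
any other $x'$,
\[
d(x',x)\le\max\big(d(x',z),d(x,z)\big)=d(x',z),
\]
and similarly $d(z',z)\le d(z',x)$. So $D_d$ is at most $1/d(x,z)$ times
the same expression with this pair removed. By induction,
$D_d\le\prod_\cP1/d(x,z)$ for some pairing $\cP$.

Now take a randomly shifted system of dyadic grids \cite{NTV}, rotate it
by a uniform angle, and dilate it by $2^\tau$ with $\tau$ uniform in
$[0,1]$. Its law is invariant under translations, rotations and
dilations. Let $d(x,z)$ be the side of the smallest cell that contains
both points. This is an ultrametric, $d\ge|x-z|/\sqrt2$, and
$d>\lambda|x-z|$ has probability $O(1/\lambda)$. By invariance, the average
of $\ln d(x,z)$ is exactly $\ln|x-z|+c_0$ with a finite constant $c_0$.
Consequently $\ln D$ is $kc_0$ plus the average of $\ln D_d$. This proves
Eq.~(\ref{match}) with $C=\sqrt2e^{c_0}$.

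The third step is to sum the series. A matrix element of
$G_0TG_0$ has the form $\phi^\dagger T\phi'$. Here $\phi$ and $\phi'$ are
continuous spinors, whose components $\pm$ are evaluated on $X_\pm$. For a
set $S$ of sites let $s_S=\prod_{x\in S}s_x$, and let $\Gamma_S$ be the
corresponding principal submatrix. Expanding $\det(1+\Gamma s)$ and
$\det(1+\Gamma s+\phi'\phi^\dagger s)$ in principal minors gives
\[
\phi^\dagger T\phi'=\frac NZ,\qquad
Z=\sum_Ss_S\det\Gamma_S,\qquad
N=\sum_{S\neq\emptyset}s_S\,\phi_S^\dagger\,({\rm adj}\,\Gamma_S)\,\phi'_S ,
\]
where adj denotes the adjugate. Write either series as
$\sum_SK(S)s_S$. Because $\Gamma$ is block off-diagonal, each nonzero
determinant or cofactor of $\Gamma_S$ is a product of two Cauchy
determinants, and each of these omits at most two points of $S$. By
Eq.~(\ref{match}),
\begin{equation}
|K(S)|^2\le C^{|S|}\sum_{\cP}\prod_{(x,z)\in\cP}|x-z|^{-4},
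\label{K}
\end{equation}
where the pairings may now leave up to two points of $S$ unpaired.

Let $\E'$ denote the average over the signs of the $v_x$, at fixed $h$
and $|v_x|$. The monomials $s_S$ are orthogonal for $\E'$. Therefore
\begin{equation}
\E'\Big|\sum_{|S|=\ell}K(S)s_S\Big|^2
\le C^\ell\sum_{\substack{2k+j=\ell\\ 0\le j\le2}}\mu^j\,\frac{\cE^k}{k!}.
\label{series}
\end{equation}
The right side is summable in $\ell$ for all values of $\mu$ and $\cE$. By
Eq.~(\ref{tight}), the tails of both series are small in probability,
uniformly in $a$.

At a fixed order $\ell$, consider the sets $S$ that contain two points of
opposite type closer than $\rho$. Pairings in Eq.~(\ref{K}) with a pair
shorter than $\rho^{1/\ell}$ contribute at most
$C_\ell\,\cE(\rho^{1/\ell})(1+\mu+\cE)^\ell$ to $\sum|K(S)|^2s_S^2$. For
the other pairings the product is at most $\rho^{-2}$, while the sum of
$s_S^2$ over these sets is at most $\rho^4\cE\mu^{\ell-2}$. We may
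therefore cut off $K$ continuously near its singularities, with an error
that is uniformly small in probability.

The resulting kernel is a continuous function of the positions and does
not depend on $a$. It is a uniform limit of symmetric finite sums of
products of one-point functions. A uniform error $\delta$ in the kernel
costs at most $\delta^2\mu^\ell$ in mean square. Finally, a sum of such a
product over distinct sites is a polynomial in the power sums
(\ref{power}), by inclusion and exclusion. Thus $(Z,N)$ is approximated
in probability, uniformly in $a$, by variables that converge in law.
Hence $(Z,N)$ converges in law, jointly for finitely many $\phi,\phi'$, and
the limit depends only on $\nu^\pm$.

It remains to show that the limit of $Z$ does not vanish and that
$\widetilde G$ determines $\nu^\pm$. Both facts follow from one
observation. The two dressed potentials live where $h$ is very positive
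and very negative, respectively. A suitable shift of $h$ therefore
weakens both at once.

Let $\cD$ be the countable set of nonzero functions
$f(x)=\E[\Xi\,h_1(x)]$, where $\Xi$ is a rational linear combination of
values of $h_1$ at rational points. This set is dense in $C(\Omega)$.
Indeed, a measure on $\Omega$ that annihilates it has an analytic Fourier
transform which vanishes on an open set. A superscript $f$ will mean that
$h_n$ is replaced by $h_n+f$.

Fix $0<\delta<1$. Let $f_k$ be the first element of $\cD$ within uniform
distance $1/k$ of the function
\[
\gamma^{-1}(\ln\delta)\,\max\big(-1,\min(1,h_k)\big).
\]
It depends on $h$, but not on the impurities or their laws. Since
$\E M_\beta(\{h_k<1\})=\Prob(h_k(0)+\beta k<1)$, the mean of
$\cK^\pm\big((e^{\pm\gamma f_k}-\delta)^2\big)$ tends to zero as
$k\to\infty$. Equation (\ref{LLN}) applies in probability to this random
test function, which takes countably many values. As $\max|s_x|$ is tight,
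\[
\Delta=\sum_x\big(s_x^{f_k}-\delta s_x\big)^2\longrightarrow0
\]
in probability when $a\to0$ and then $k\to\infty$. Moreover, for every
$\rho$,
\[
\mu^{f_k}\le2\delta^2\mu+2\Delta,\qquad
\cE^{f_k}\le4\delta^4\cE+C_\delta\,\cE(\rho)+4\rho^{-4}\Delta(\mu+\Delta).
\]
Equation (\ref{series}) also holds for the shifted weights. In this limit
it shows that all orders $\ell\ge2$ together are $O(\delta^2)$ in
probability. Take $\phi=\phi'=e_\pm$, the constant basis spinors on
$\Omega$. We conclude that
\begin{equation}
Z^{f_k}\to1,\qquad
\delta^{-1}e_\pm^\dagger T^{f_k}e_\pm-w^\pm(1)\to0
\label{Born}
\end{equation}
in probability when $a\to0$, then $k\to\infty$, then $\delta\to0$.

For a fixed $f\in\cD$ write $h_n=\xi f+h^\perp$, where
$\xi=\Xi/\E\,\Xi^2$ is a nondegenerate Gaussian independent of $h^\perp$.
Let $Z_f(\tau)$ be the determinant computed with the field
$\tau f+h^\perp$. This is an entire function of $\tau$, independent of
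$\xi$, with $Z=Z_f(\xi)$ and $Z^f=Z_f(\xi+1)$. Equation (\ref{series}),
applied on circles in the $\tau$ plane, shows that it is tight as a random
entire function. Take a joint subsequential limit for all $f\in\cD$. A
nonzero entire function has countably many zeros, and the independent
variable $\xi$ almost surely misses them. So on the event $Z=0$ we have
$Z^f=0$ for every $f$. But by Eq.~(\ref{Born}) there are finite subsets of
$\cD$ on which $\max_f|Z^f|\ge\frac12$ with probability arbitrarily close
to one. Hence $Z\ne0$ almost surely in the limit, and $\widetilde G$
converges.

Finally, $\widetilde G$ determines $e_\pm^\dagger Te_\pm$. To see this, use
the test spinor $H_0\phi$, where $\phi$ is smooth, has compact support
and equals $e_\pm$ on $\Omega$. By the Cameron--Martin formula, a shift by
$f\in\cD$ amounts to the weight $\exp(\Xi-\frac12\E\,\Xi^2)$, which does not
depend on $a$. The limiting law of $(h,\widetilde G)$ thus determines that
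of $(h,e_\pm^\dagger T^fe_\pm)$ for each $f$. Splitting according to the
value of $f_k$ extends this to $f=f_k$. By Eq.~(\ref{Born}) it then
determines the limiting law of $(h,w^\pm(1))$. We saw in the proof of (A)
that this law determines $\nu^\pm$. This completes the proof of (C).

A simple example shows how far the quenched flow is from the flow of the
cumulants. Let $g>\pi/4$, and take $v=\pm1$ with total probability $c_a$
and $v=0$ otherwise. Then $\nu_a$ sits at $\alpha_0=\pi/(2g)$, and
Eq.~(\ref{tilt}) gives
\[
\nu_a(\mathcal A)\sim
\frac{c_a\,a^{-[2-\pi/(4g)]}}{\alpha_0(2-\alpha_0)\sqrt{g\ln(1/a)}} .
\]
Dilute impurities of unit strength thus turn into a stable noise of index
$\pi/(2g)$, with crossover exponent $2-\pi/(4g)$. If
$c_a=a^{2-\pi/(4g)}$, the $q$th cumulant times $a^{-y(q)}$ diverges for
every even $q\ge2$. Nevertheless $\nu_a\to0$, and $\widetilde G\to G_0$. For
$g<\pi/4$, on the other hand, Eq.~(\ref{tilt}) gives
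$\nu_a(\mathcal A)\sim a^{-y(2)}\int v^2P_a(dv)$ for all laws. The limit of
the dressed potential is then fixed by two moments, however fast the
couplings of higher order diverge.

We close with the limits of these results. We assumed a Gaussian gauge
potential and independent point impurities on the two spinor components.
For $g\le\pi/4$, and for asymmetric laws, we have classified the dressed
potentials but have not constructed the Green function. For $g\ge\pi/2$ we
have constructed an infinite-dimensional family but do not claim that it
is complete, since the frozen end point $\alpha=\sqrt{2\pi/g}$ is left
out. Nor have we studied where the trajectories end as $b\to\infty$.
Vortex fugacities in the random phase $XY$ model are dressed by the same
exponential factors \cite{MW,CLD}, so the couplings $\nu$ may be useful for
that problem as well.

\end{document}
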